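\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\mF{{\mathbb F}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}

\begin{document}

\title[Genus two fibrations via $\mQ$-Gorenstein smoothings]
{A Construction of Genus Two Fibrations via $\mQ$-Gorenstein Smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Park realized Fintushel--Stern's rational blow-down construction of Horikawa surfaces by $\mQ$-Gorenstein smoothings. We extend their construction from the Noether line to all invariants with $\chi\ge5$ and $2\chi-6\le K^2\le(11\chi-7)/2$, and obtain simply connected minimal surfaces with a genus two fibration. We also prove that the construction gives no smoothing when $K^2\ge(11\chi-4)/2$.
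\end{abstract}

\maketitle

\section{Introduction}

Let $C_p$ denote the linear chain of rational curves
\[
\underset{U_{p-1}}{\overset{-(p+2)}{\circ}}-\underset{U_{p-2}}{\overset{-2}{\circ}}-\cdots-\underset{U_1}{\overset{-2}{\circ}}.
\]
R.~Fintushel and R.~Stern \cite{FS} obtained the smooth $4$-manifold of a Horikawa surface by rationally blowing down two copies of $C_{n-2}$ in the elliptic surface $E(n)$. For $n\ge5$, Y.~Lee and J.~Park \cite{LP} found a complex structure on $E(n)$ in which both chains are holomorphic and their contraction has a $\mQ$-Gorenstein smoothing.

On the Noether line $K^2=2\chi-6$ this construction is now well understood. Monreal, Negrete and Urz\'ua \cite{MNU} classified the stable surfaces with singularities of class $T$ on that line. Akaike, Enokizono, Hattori and Koto \cite{AEHK} determined which of them are smoothable. Less is known above the line. Lee \cite{Lee} treated several sections of $E(4)$. For $K^2=2\chi-5$, Ciliberto and Pardini \cite{CP} studied singularities of index two, while the surfaces that come from two sections of an elliptic fibration are left for later work in \cite{MNU}. In the symplectic category, Nakamura \cite{Nak} constructed simply connected minimal genus two Lefschetz fibrations with $\max(0,2\chi-6)\le c_1^2\le\frac{11}{2}\chi-3$.

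In this article we allow the two sections in the Lee--Park construction to meet, and we determine how far above the Noether line the construction then reaches. Throughout,
\[
n\ge5,\qquad s\ge0,\qquad p=n+s-2,\qquad N=2p-2 .
\]
An {\it admissible triple} $(S,S_1,S_2)$ of type $(n,s)$ is a relatively minimal elliptic surface $f:S\to\mP^1$ with $\chi(\cO_S)=n$, together with two sections with $S_1\cdot S_2=s$, such that $f$ has a fiber $F_0$ of type $I_N$ which the sections meet in components at distance two. We number the components $\Theta_j$, $j\in\mZ/N$, cyclically, so that $S_1$ meets $\Theta_{p-2}$ and $S_2$ meets $\Theta_{-(p-2)}=\Theta_p$.

Let $\pi:V\to S$ be the $s$ blow-ups that separate the sections. Then $V$ contains two disjoint copies of $C_p$, namely
\[
S_1,\Theta_{p-2},\dots,\Theta_1\qquad\text{and}\qquad S_2,\Theta_{-(p-2)},\dots,\Theta_{-1}.
\]
Contracting their union $C$ gives a projective surface $X$ with two singular points of type $\frac1{p^2}(1,p-1)$. It has $\chi(\cO_X)=n$ and
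\[
K_X^2=2(p-1)-s=2n-6+s .
\]
The surfaces of \cite{LP} have $s=0$.

The argument runs as follows. Section~2 recalls the rational surface used in \cite{LP} and gives a necessary condition for smoothability. In Section~3 we construct admissible triples by splitting a fiber of type $I_{10n-1}$ and gluing a section from two local pieces. In Section~4 we smooth $X$. For $s>0$ the branch curve of the relevant double cover has singularities which must be preserved, and we replace the vanishing argument of \cite{LP} by a comparison of dimensions. In Section~5 we find an obstruction for large $s$. The result is the following.

\begin{theorem}\label{thm-main}
Let $n\ge5$, $s\ge0$ and $k=2n-6+s$.
\begin{enumerate}
\item If $2k\le 11n-7$, then for every admissible triple of type $(n,s)$ the surface $X$ admits a $\mQ$-Gorenstein smoothing whose general fiber is a minimal surface of general type with $\chi=n$, $K^2=k$ and a genus two fibration.
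\item If $2k\le11n-7$, then there is an admissible triple of type $(n,s)$ for which this general fiber is simply connected.
\item If $2k\ge11n-4$, then there is no admissible triple of type $(n,s)$ for which $X$ admits a $\mQ$-Gorenstein smoothing.
\end{enumerate}
\end{theorem}

Thus every pair $(\chi,K^2)$ with $\chi\ge5$ and $2\chi-6\le K^2<\frac{11}2\chi-3$ is realized by a simply connected minimal complex surface which is a rational blow-down of $E(n)\#s\overline{\mC\mP}{}^2$ along two copies of $C_p$. The slope $11/2$ is optimal for this construction. For each $n$ exactly one value, $k=\lfloor(11n-5)/2\rfloor$, is left undecided. We do not decide whether admissible triples exist in the range of (3).

\section{$\mQ$-Gorenstein smoothing}

\noindent{\bf Definition.} A {\it $\mQ$-Gorenstein smoothing} of a normal projective surface $X$ is a flat family $\cX\to\Delta$ of projective surfaces over a disk, with central fiber $X$ and smooth general fiber, such that $K_{\cX/\Delta}$ is $\mQ$-Cartier.

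\medskip

Let $u_1,u_2$ be orbifold coordinates on $\frac1{p^2}(1,p-1)$, and put $x=u_1^p$, $y=u_2^p$, $z=u_1u_2$. By \cite{KSB}, every $\mQ$-Gorenstein smoothing of this germ is a pull-back of the family
\begin{equation}\label{eq-local}
(xy=z^p+\lambda)/\mu_p ,
\end{equation}
where $\mu_p$ acts with weights $(1,-1,1)$. Suppose that all singular points of $X$ are of this type. Then the general fiber has the same $K^2$ and $\chi$ as $X$, and it is diffeomorphic to the rational blow-down of the minimal resolution (\cite{LW}; see also \cite{LP}).

We next recall the rational surface of Lee and Park. Put $m=p+2$. Take coordinates $(v,\xi)$ on $\mF_m$ in which $v$ gives the ruling and the negative section is $\xi=\infty$. Let $h$ be the class of $\xi=0$. Fix $\xi_1\in\mC$ and a holomorphic germ $\psi(v)$ with $\psi(0)\ne\xi_1$. Blow up $(0,\xi_1)$ once, and blow up $p-2$ times along the curve $\xi=\psi(v)$ over $v=0$. Let $e_0,e_1,\dots,e_{p-2}$ be the total transforms of the exceptional curves. The negative section and the $(-2)$-curves over $v=0$ form a chain $C_p$, and we denote its contraction by $Y$. The classes
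\[
L_1=h-e_0,\qquad L_2=h-e_1-\dots-e_{p-2},\qquad L=L_1+L_2
\]
are trivial on the chain, so they define line bundles on $Y$.

\begin{proposition}[\cite{LP}, Lemma 3.4 and Proposition 3.2]\label{pro-LP}
The surface $Y$ has a $\mQ$-Gorenstein smoothing $\cY\to\Delta$, and $H^1(Y,2L)=0$.
\end{proposition}

Since $H^2(\cO_Y)=0$, the bundles $L_i$ extend to $\cY$. We have $L^2=3p+9$ and $K_Y\cdot L=-p-9$. By Riemann--Roch, the spaces $H^0(Y_t,2L)$ form a vector bundle of rank $7p+28$ on $\Delta$.

\begin{lemma}\label{lem-ruling}
A general fiber $Y_t$ has a ruling whose fiber $\Phi$ satisfies $L\cdot\Phi=3$.
\end{lemma}

\begin{proof}
A general member of $|L_1|$ is a smooth rational curve of self-intersection $p+1$ in the smooth locus of $Y$, so it deforms to $Y_t$. Hence $Y_t$ is rational, and it is a Hirzebruch surface because $K_{Y_t}^2=8$. By adjunction, either $L_1\cdot\Phi=1$ for some ruling, or $p=3$, $Y_t=\mF_1$ and $L_1\cdot\Phi=2$. The Picard number of $Y$ is two, and intersecting with $L_1,L_2$ gives $-pK_Y\equiv2L_1+(p-1)L_2$. This relation persists on $Y_t$, and in both cases it gives $L\cdot\Phi=3$.
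\end{proof}

Now let $X$ be a normal projective surface with $H^1(\cO_X)=0$ whose singular points $o_i$ are of type $\frac1{p^2}(1,p-1)$. Fix orbifold coordinates at each of them. Let $\theta$ be a section of $\Omega^1\otimes\omega$ on a punctured neighborhood of $o_i$. Contracting its first factor with
\[
\kappa=\frac{u_1\partial_{u_1}-u_2\partial_{u_2}}{p\,(u_1u_2)^p}
\]
gives a $2$-form. We denote by $\rho_i(\theta)$ the coefficient of $\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}$ in its Laurent expansion.

Suppose that $\cX\to\Delta$ is a $\mQ$-Gorenstein smoothing, given near $o_i$ by $\lambda=\lambda_i(t)$ in \eqref{eq-local}. Write $\lambda_i=\tau_it^e+O(t^{e+1})$, where not all $\tau_i$ are zero. Put $R=\mC[t]/(t^e)$. The induced deformation $X_R$ is trivial near each $o_i$. The next statement is a Serre dual form of the local-to-global obstruction, valid for every $e$.

\begin{proposition}\label{pro-res}
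If $\theta$ is a section of $\Omega^1_{X_R/R}\otimes\omega_{X_R/R}$ on the smooth locus $X_R^\circ$, and $\theta_0$ is its reduction modulo $t$, then $\sum\tau_i\rho_i(\theta_0)=0$.
\end{proposition}

\begin{proof}
In \eqref{eq-local}, the field $\partial_\lambda$ lifts to $y^{-1}\partial_x$ and to $x^{-1}\partial_y$, and these lifts differ by $\kappa$ on the central fiber. Let $\gamma\in H^1(X_R^\circ,T_{X_R/R})$ be the Kodaira--Spencer class of $\cX/\Delta$. Near $o_i$ it equals $\lambda_i'(t)\kappa=e\tau_it^{e-1}\kappa$. Consider $\gamma\cup\theta$ in the exact sequence
\[
H^1(X_R^\circ,\omega_{X_R/R})\to\bigoplus_i H^2_{o_i}(\omega_{X_R/R})\to H^2(X_R,\omega_{X_R/R}).
\]
Its image in the last group is zero. This image is also $t^{e-1}$ times a class in $H^2(X,\omega_X)\cong\mC$ which, by the residue description of the trace, is a nonzero constant multiple of $\sum\tau_i\rho_i(\theta_0)$. Multiplication by $t^{e-1}$ is injective on $H^2(X,\omega_X)$ because $H^1(X,\omega_X)=0$.
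\end{proof}

\begin{lemma}\label{lem-res}
Suppose that $\theta=v\,\eta\otimes\omega$ near the point $U_{p-1}\cap U_{p-2}$ of the minimal resolution of $o_i$. Here $v$ is a local equation of $U_{p-2}$, $\omega$ is a nonvanishing $2$-form, and $\eta$ is a logarithmic $1$-form whose residues along $U_{p-1}$ and $U_{p-2}$ take the values $r$ and $r'$ at this point. Then $\rho_i(\theta)$ is a nonzero multiple of $r'-2r$.
\end{lemma}

\begin{proof}
The toric coordinates at the point are $\sigma=u_1^{2-p}u_2^{p+2}$ and $\nu=u_1^{p-1}/u_2$. They define $U_{p-1}$ and $U_{p-2}$ respectively. In these coordinates $\kappa=(\nu\partial_\nu-2\sigma\partial_\sigma)/(\sigma\nu^2)$, and the claim follows.
\end{proof}

\section{A construction of elliptic surfaces}

Since $2k=N+2n-6$, the inequality $2k\le11n-7$ is equivalent to
\begin{equation}\label{eq-range}
N\le9n-1 .
\end{equation}
We assume \eqref{eq-range} in this section and the next. Put $M=10n-1$.

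\begin{lemma}\label{lem-int}
There are nonzero integers $c_1,\dots,c_l$, at least one of them equal to $\pm1$, such that
\[
\sum c_i=-2,\qquad\sum c_i^2=N+4,\qquad\sum|c_i|\ge2n-2,\qquad n\le l\le M-N .
\]
\end{lemma}

\begin{proof}
The number $N+4$ is even and lies in $[2n-2,9n+3]$. For $n=5,6$ the table gives the entries other than $\pm1$. The two equalities then determine the numbers of entries $1$ and $-1$, and the inequalities are checked directly.
\[
\begin{array}{c|c|c}
\text{entries}&N+4\ \ (n=5)&N+4\ \ (n=6)\\ \hline
\text{none}&8,\dots,26&10,\dots,30\\
3,-3&28,\dots,34&32,\dots,38\\
4,-4&36,38,40&40,\dots,46\\
-6&42,44&48\\
5,-4&46&50\\
3,-6&48&52\\
5,-5&&54\\
4,-6&&56
\end{array}
\]
Given a solution for $(n,N)$, appending $1,1,-1,-1$ gives one for $(n+2,N+4)$, and appending $3,-3$ gives one for $(n+2,N+18)$. These cover all values of $N$ for $n+2$.
\end{proof}

\begin{lemma}\label{lem-mom}
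There are distinct nonzero complex numbers $z_1,\dots,z_l$ with $\sum_i c_iz_i^j=0$ for $1\le j\le n-1$.
\end{lemma}

\begin{proof}
We use a theorem of Song and Xu \cite[Theorem 1.1]{SX}, which extends work of Boccara. Suppose that two partitions of $d$ have $l+1\ge3$ parts altogether, with greatest common divisor one. Let $m_1+\dots+m_r=l-1$ with $0<m_i<d$. Then there is a rational function whose branch data consist of these two partitions and the partitions $(m_i+1,1,\dots,1)$.

Apply this to the positive entries, and to the absolute values of the negative entries, of $(2,c_1,\dots,c_l)$. Here $d=1+\frac12\sum|c_i|\ge n$, so we may take $m_1=n-1$ and the other $m_i$ equal to $1$. After normalization the function is $v^2\prod(v-z_i)^{c_i}$, and it equals $1+O(v^{-n})$ at infinity. Now take its logarithm.
\end{proof}

Put $c_i=0$ for $l<i\le M-N$, and choose the corresponding $z_i$ so that all $z_i$ are distinct and nonzero.

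By Stothers \cite{Sto} (see also \cite{Zan,Shi}), there are coprime polynomials of degrees $4n$ and $6n$ such that the cube of the first minus the square of the second has degree $2n+1$ and simple roots. Equivalently, there is an elliptic surface
\[
S^0:\ y^2=x^3+A_0(v)x+B_0(v),
\]
with $A_0,B_0$ coprime sections of $\cO(4n),\cO(6n)$, whose singular fibers are one $I_M$ at $v=0$ and $2n+1$ fibers $I_1$.

For $(A,B)$ near $(A_0,B_0)$, the discriminant $4A^3+27B^2$ is, near $v=0$, a unit times a monic polynomial $w_{A,B}$ of degree $M$.

\begin{lemma}\label{lem-sub}
The map $(A,B)\mapsto w_{A,B}$ is a submersion at $(A_0,B_0)$.
\end{lemma}

\begin{proof}
Up to a unit of $\mC[v]/(v^M)$, its differential is $12A_0^2\dot A+54B_0\dot B$. Since $27B_0^2\equiv-4A_0^3$ modulo $v^M$, this is a unit times $3B_0\dot A-2A_0\dot B$. As $A_0$ and $B_0$ are coprime, the last expression ranges over all of $H^0(\cO(10n))$.
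\end{proof}

\begin{proposition}\label{pro-exist}
There is an admissible triple of type $(n,s)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-sub} there is a holomorphic family of elliptic surfaces $S^{\epsilon,z}$, equal to $S^0$ for $\epsilon=0$, with
\[
w_{A,B}=v^N\prod_{i=1}^{M-N}(v-\epsilon z_i).
\]
Here $z$ varies near the point chosen above. After rescaling $v$, we have the Tate uniformization \cite[Chapter V]{Sil} over $|v|<2$. The smooth fibers there are $\mC^*/q^{\mZ}$, where $q$ is a unit times $w_{A,B}$ and $|q|<1/4$. If $w$ is the coordinate on $\mC^*$, then $dx/y=\varpi\,dw/w$ for a unit $\varpi$. Both $q$ and $\varpi$ are holomorphic in $(v,\epsilon,z)$.

Put $g=v^2\prod(v-\epsilon z_i)^{c_i}$. On the annulus $1/2<|v|<2$ we have
\[
\log g=-\sum_{j\ge1}\frac{\epsilon^j}{jv^j}\sum_ic_iz_i^j .
\]
Split the Laurent series of $\varpi\log g$ as
\[
\varpi\log g=\zeta_0+\sum_{j=1}^{n-1}a_j(\epsilon,z)v^{-j}+\zeta_\infty ,
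\]
where $\zeta_0$ is holomorphic on $|v|<2$ and $\zeta_\infty=O(v^{-n})$ at infinity. The function $\epsilon^{-j}a_j$ is holomorphic, and at $\epsilon=0$ it is a nonzero constant times $\sum_i c_iz_i^j$. The Jacobian matrix of these $n-1$ sums has rank $n-1$, by the Vandermonde determinant. By Lemma~\ref{lem-mom} and the implicit function theorem, for each small $\epsilon\ne0$ there is $z$ with $a_1=\dots=a_{n-1}=0$. Let $S$ be the corresponding surface and $S_1$ its zero section.

Over $|v|<2$ define a section by $w=\tilde g:=g\,e^{-\zeta_0/\varpi}$. Over $|v|>1/2$ define a section by requiring that its elliptic integral $\int dx/y$ from $S_1$ be $\zeta_\infty$. This extends over $\infty$, because $v^ndx/y$ is a regular nonvanishing differential there. The two sections agree on the annulus, so they give a section $S_2$ of $S$. The fiber at $0$ has type $I_N$, and $\tilde g$ has a double zero there. Hence $S_1$ and $S_2$ meet components at distance two.

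It remains to compute $S_1\cdot S_2$. We may assume that $\zeta_\infty$ has no zero on $|v|=1$. Let $b$ be its winding number on this circle. For small $\epsilon$, the function $v^n\zeta_\infty$ is uniformly small on $|v|\ge1$. The sections therefore meet there exactly at its zeros, whose number is $-n-b$.

In $|v|<1$ the intersections are the zeros of the functions $\tilde gq^{-j}-1$, $j\in\mZ$. On the circle $\tilde g$ is close to $1$. By the argument principle, the number of zeros is $\sum_i\max(c_i-j,0)$ for $j>0$, and $\sum_i\max(j-c_i,0)$ for $j<0$. For $j=0$ it is $b$ plus the number $1+\frac12\sum|c_i|$ of poles of $\tilde g$. Therefore
\[
S_1\cdot S_2=-n+1+\frac12\sum|c_i|+\sum\binom{|c_i|}{2}=1-n+\frac12\sum c_i^2=s .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro-pi}
For the triple constructed above, $V\setminus C$ is simply connected.
\end{proposition}

\begin{proof}
Let $T$ be the part of $S$ over $|v|\ge1$, with a tubular neighborhood of $S_1$ removed. For small $\epsilon$ this neighborhood contains $S_2$, and $T$ is diffeomorphic to the corresponding part of $S^0$.

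We first show that $\pi_1(T)=1$. This group is the quotient of the fundamental group of a punctured torus by the $2n+1$ vanishing cycles, so it is cyclic. If it is nontrivial, then all vanishing cycles span the same line modulo some prime $\ell$. This line gives a subgroup of order $\ell$ of sections of $S^0$. The isogenous quotient has $2n+1$ fibers $I_\ell$ and one fiber $I_{M\ell}$ or $I_{M/\ell}$. Its Euler number is again $12n$, which forces $M=\ell(2n+1)$. This is impossible, because $M=5(2n+1)-6$.

Every fiber of $V\setminus C\to\mP^1$ has a reduced component. By \cite[Lemma 1.5]{Nor}, the fundamental group of a general fiber surjects onto $\pi_1(V\setminus C)$. Taking a fiber over $|v|=1$, we see that $\pi_1(V\setminus C)$ is generated by a meridian $\mu$ of $S_1$, and that a meridian of $S_2$ is $-\mu$. So we may work in homology.

Let $|v|\le1$ and $q(v)\ne0$. Put $\beta(v)=\log|\tilde g(v)|/\log|q(v)|$, and let $\gamma(v,r)$ be the circle $|w|=|q(v)|^r$ in the fiber. It avoids both sections if $r\notin\mZ$ and $r-\beta(v)\notin\mZ$. When $r$ increases through an integer, its class changes by $-\mu$. When $r-\beta(v)$ does so, it changes by $\mu$. Hence
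\[
[\gamma(v,r)]+\bigl(\lfloor r\rfloor-\lfloor r-\beta(v)\rfloor\bigr)\mu
\]
is independent of $(v,r)$. Take $r=1/2$. For $|v|=1$ the expression is zero, because the circle lies in $T$ and $\beta$ is small. As $v\to\epsilon z_i$, the circle becomes a vanishing cycle and $\beta\to c_i$. Thus $c_i\mu=0$ for all $i$. Since some $c_i$ is $\pm1$, we get $\mu=0$.
\end{proof}

\section{A construction of genus two fibrations}

In this section $(S,S_1,S_2)$ is any admissible triple satisfying \eqref{eq-range}. We place $F_0$ over $v=0$ and take a minimal Weierstrass equation $y^2=x^3+Ax+B$ with zero section $S_1$. Let $\cE$ be the constructible set of all data $(A,B,S_2)$ obtained in this way from admissible triples of type $(n,s)$. We bound its dimension by the normal sheaf argument used for Severi varieties (cf.\ \cite{CH}).

\begin{proposition}\label{pro-dim}
If $s\ge1$, then $\dim\cE\le9n-N+3$.
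\end{proposition}

\begin{proof}
Note that $N\ge6$. Let $W\subset\mC^2\times\mP^2$ be the smooth threefold $y^2=x^3+ax+b$. The group $\mC^*$ acts with weights $(4,6,2,3)$ on $(a,b,x,y)$, and the nowhere vanishing form $da\wedge db\wedge dx/y$ has weight $9$. A point of $\cE$ gives a map $\phi$ from each of the two charts of $\mP^1$ to $W$, and the two maps differ by the action of $v^n$. So the bundles $\phi^*T_W$ glue to a bundle of degree $9n$.

The point $\phi(0)$ is the node of a nodal cubic. Near it put $x_0=\sqrt{-a/3}$, with the sign chosen so that $x=x_0$ at the node. Then $a$ and
\[
\alpha,\beta=y\pm(x-x_0)\sqrt{x+2x_0}
\]
are coordinates on $W$, and the discriminant is a unit times $\alpha\beta$. By admissibility we may assume that $\phi^*\alpha$ and $\phi^*\beta$ vanish to orders $2$ and $N-2$ at $0$. Near $v=0$ we replace $T_W$ by the sheaf generated by $\partial_a,\alpha\partial_\alpha,\beta\partial_\beta$. This gives a bundle $\cT$ on $\mP^1$ of rank three and degree $9n-N$.

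Let $\cE'\subset\cE$ be a smooth irreducible locally closed subvariety. Its tangent space at $\phi$ injects into $H^0(\cT)$. The Euler field and the derivatives of $\phi$ along vector fields vanishing at $0$ generate a subsheaf $\cT'\subset\cT$. Since the $j$-invariant is not constant, $\cT'$ is an extension of $T_{\mP^1}(-0)=\cO(1)$ by $\cO$. Suppose that some tangent vector of $\cE'$ has non-torsion image in the rank one sheaf $\cT/\cT'$. Then $H^1(\cT/\cT')=0$, so $H^1(\cT)=0$ and
\[
\dim\cE'\le\chi(\cT)=9n-N+3 .
\]

Otherwise the maps $\bar\phi=(x:y:a):\mP^1\to\mP(2,3,4)$ have the same image $\Gamma$ for all points of $\cE'$. Let $d$ be the degree of $\bar\phi$ onto the normalization of $\Gamma$, and let $e$ be the ramification index at $0$. The point $0$ maps to one of the finitely many poles of $j$, so $\bar\phi$ depends on at most $2d+1-e$ parameters. The section $S_2$ is not $2$-torsion, so $\bar\phi$ and minimality determine $\phi$ up to $\mC^*$. Hence $\dim\cE'\le2d+2-e$, and it suffices to prove
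\[
2d-1-e+N\le9n .
\]
The invariant function $(3x^2+a)/a$ is a unit times $\alpha-\beta$. It vanishes to order exactly $2$ at $v=0$, so $e\le2$. If $d=e$, the inequality follows from \eqref{eq-range}. Suppose $d>e$. Since $dN/e\le\deg j\le12n$, we get $N\le8n$ and $d\le24n/N$. By convexity on $6\le N\le8n$,
\[
2d-1-e+N\le\frac{48n}N+N-2\le8n+4\le9n .\qedhere
\]
\end{proof}

Next we describe $X$ as a double cover. Choose $v$ so that the sections do not meet over $\infty$. Write $S_2=(G/D^2,H/D^3)$, where $\deg D=s$, $D(0)=1$, and $G$ is prime to $D$. Thus
\[
H^2=G^3+AGD^4+BD^6 .
\]
The function $\xi=D(y+H/D^3)/(x-G/D^2)$ has its poles on a general fiber at $S_1$ and $S_2$. It makes $S$ birational to the double cover $\eta^2=Q$ of $\mF_m$, where
\begin{equation}\label{eq-Q}
Q=\xi^4-6G\xi^2-8H\xi-3G^2-4AD^4\in H^0(\mF_m,4h).
\end{equation}
If we expand $Q=\sum b_j(\xi-r)^j$ around any function $r(v)$, the two invariants of the quartic are
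\begin{equation}\label{eq-IJ}
\begin{aligned}
12b_0-3b_1b_3+b_2^2&=-48AD^4,\\
72b_0b_2+9b_1b_2b_3-27b_1^2-27b_0b_3^2-2b_2^3&=-1728BD^6 .
\end{aligned}
\end{equation}

Over $D\ne0$, a quadruple point or two infinitely near triple points of $Q=0$ would contradict the minimality of $(A,B)$, by \eqref{eq-IJ}. So the double cover has only rational double points there. It is the contraction of the fiber components of $S$ that miss $S_1+S_2$. In particular, $Q=0$ has two singular points over $v=0$, of types $A_1$ and $A_{2p-5}$. They determine a point $\xi_1$ and a germ $\psi$ modulo $v^{p-2}$, and hence a surface $Y$ as in Section~2. We regard $Q$ as an element of $H^0(Y,2L)$. It does not vanish at the singular point of $Y$.

Near a zero of $D$, put $r=-H/G$ and $\delta=r^2-G=(AGD^4+BD^6)/G^2$. Then
\[
b_3=4r,\qquad b_2=6\delta,\qquad b_1=4r\delta,\qquad b_0=4BD^6/G+\delta^2 .
\]
So $b_3$ is a unit and
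\begin{equation}\label{eq-33}
Q\in(\xi-r,D^2)^3 .
\end{equation}

\begin{lemma}\label{lem-mod}
Suppose that, after a base change, $Q$ extends to a family $Q_t\in H^0(Y_t,2L)$. Suppose also that \eqref{eq-33} continues to hold near each point $D=\xi-r=0$, for some holomorphic extensions $D_t(v)$, $r_t(v)$ and some extension of the coordinates $(v,\xi)$ to $\cY$. Then $X$ has a smoothing as in Theorem~\ref{thm-main}(1).
\end{lemma}

\begin{proof}
Consider the double cover $\eta^2=Q_t$ of $\cY$. It is \'etale near the singular point of $Y$. Near a point $D=\xi-r=0$, Weierstrass preparation puts it in the form
\[
\eta^2=\bar x^3+aD_t^4\bar x+bD_t^6 ,
\]
with $a,b$ holomorphic in $(v,t)$. At $t=0$ the equation $y^2=x^3+ax+b$ is minimal. Indeed, otherwise \eqref{eq-33} would hold with $D$ replaced by a function vanishing to higher order, and $(A,B)$ would not be minimal by \eqref{eq-IJ}.

In the family of projective cubics $y^2=x^3+ax+b$, blow up the intersection of the zero section with $D_t=0$. The result is flat over $\Delta$. Its fibers have only rational double points, since the new singular points have equations $\sigma\sigma'=D_t(v)$. The map $(\bar x,\eta)=(D_t^2x,D_t^3y)$ contracts the strict transforms of the cubics over $D_t=0$ to the points $D_t=\bar x=\eta=0$, and it is an isomorphism elsewhere. We use this map to modify the double cover. We obtain a flat family $\cX'\to\Delta$, whose central fiber we denote by $X'$.

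Over a zero of $D$ of order $i$, the minimal resolution of $X'$ contains the strict transform $E$ of the old fiber. This is a smooth rational curve which meets the two sections at distinct points. It is joined to a Kodaira fiber by a chain of $i-1$ $(-2)$-curves of multiplicity one, so $E^2=-1$. Contracting $E$ and this chain gives $S$. Hence the minimal resolution of $X'$ is $V$, and $X\to X'$ is the resolution of the rational double points.

The pull-back of $K_{X'}$ to $V$ is $K_V+\sum\frac jpU_j$, summed over both chains. Its square is $k>0$. Its degree on a curve $E$ as above is $-1+2(p-1)/p>0$. Every other vertical curve of $X'$ meets $C$ and has nonnegative degree for $K_V$. Every horizontal curve has degree at least $n-2$ for $K_V$. Thus $K_{X'}$ is ample, and so is the canonical class of the nearby fibers.

After a further base change, we resolve the rational double points simultaneously \cite{Bri}. This gives a $\mQ$-Gorenstein smoothing of $X$ whose general fiber is minimal of general type. By Lemma~\ref{lem-ruling}, the ruling of $Y_t$ induces a genus two fibration on it.
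\end{proof}

\begin{proposition}\label{pro-smooth}
A family $Q_t$ as in Lemma~\ref{lem-mod} exists.
\end{proposition}

\begin{proof}
For $s=0$ this follows from Proposition~\ref{pro-LP}. Let $s\ge1$, and let $v_i$ be the zeros of $D$, with multiplicities $s_i$. Near each point $(v_i,r(v_i))$, extend $(v,\xi)$ to $\cY$ and trivialize $L$. Consider the following data, close to the given ones:
\begin{itemize}
\item a point $t\in\Delta$ and a section $Q'\in H^0(Y_t,2L)$;
\item for each $i$, a monic polynomial $D_i$ of degree $s_i$ and a polynomial $r_i$ of degree less than $2s_i$.
\end{itemize}
They form a manifold of dimension $7p+29+3s$. The condition $Q'\in(\xi-r_i,D_i^2)^3$ says that $D_i^{6-2j}$ divides $\partial_\xi^jQ'|_{\xi=r_i}$ for $j=0,1,2$. By Weierstrass division, this amounts to $12s_i$ holomorphic equations. Let $\cI$ be the germ defined by all these equations. Then
\[
\dim\cI\ge7p+29-9s=9n-N+9 .
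\]

We claim that the fiber $\cI_0$ over $t=0$ has dimension at most $9n-N+8$. At a point of $\cI_0$, write $Q'(v,\xi)=c\,Q''(v,\xi+b(v))$, where $c\in\mC^*$, $\deg b\le m$, and $Q''$ is monic without cubic term. Let $D'$ be $\prod D_i$, normalized by $D'(0)=1$. The left sides of \eqref{eq-IJ}, computed for $Q''$, are divisible by $D'^4$ and $D'^6$. So $Q''$ has the form \eqref{eq-Q} for unique data $(A',B',S_2')$ with denominator $D'$. These data lie in $\cE$. Indeed, minimality and coprimality are open conditions, and by semicontinuity the singular points over $v=0$ are still $A_1$ and $A_{2p-5}$.

We have thus defined a map $\cI_0\to\cE$. On its image the difference of the two double roots of $Q''(0,\xi)$ is a fixed nonzero number, while the action of $\mC^*$ on $\cE$ rescales this difference. By Proposition~\ref{pro-dim}, the image has dimension at most $9n-N+2$.

On a fiber of the map, $Q''$ and the $D_i$ are fixed. The polynomial $b$ is fixed modulo $v^{p-2}$ by $\psi$, so it has $m+1-(p-2)=5$ free coefficients. Each $r_i$ is determined by $Q'$, as a simple root of $\partial_\xi^2Q'$ modulo $D_i^2$. Counting $c$, the fibers have dimension at most $6$. This proves the claim.

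Hence $t$ does not vanish identically on $\cI$. An arc in $\cI$ on which $t$ is not constant gives the required family.
\end{proof}

\section{An obstruction to smoothing}

In this section we assume $2k\ge11n-4$, that is,
\begin{equation}\label{eq-big}
10n-N\le n-2 .
\end{equation}
Let $(S,S_1,S_2)$ be an admissible triple with $F_0$ over $v=0$. Let $\cK_0$ be the kernel of the trace map $R^1f_*\Omega^1_S\to R^1f_*\omega_{S/\mP^1}=\cO_{\mP^1}$. This map is split by the class of a section.

\begin{lemma}\label{lem-K}
The sheaf $\cK_0$ has finite length $10n-2$. Its stalk at $0$ is killed by $v$, and it is spanned by the classes $c_1(\Theta_j)$ with the single relation $\sum c_1(\Theta_j)=0$.
\end{lemma}

\begin{proof}
The Kodaira--Spencer map of $f$ is not zero, so $\cK_0$ is a torsion sheaf. For the same reason, and because $f$ has a section, $f_*\Omega^1_S=\Omega^1_{\mP^1}$. The Leray sequence gives $10n=h^1(\Omega^1_S)=2+\operatorname{length}\cK_0$.

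Near $v=0$ consider
\[
0\to\cO\cdot\frac{dv}v\to\Omega^1_S(\log F_0)\to\omega_{S/\mP^1}\to0 .
\]
Its connecting map is an isomorphism at $0$, because $dq/q$ has residue $N\ne0$. So, near $0$, the sheaf $f_*\Omega^1_S(\log F_0)$ is generated by $dv/v$, and $R^1f_*\Omega^1_S(\log F_0)=\cO$. The second assertion now follows from the residue sequence
\[
0\to\Omega^1_S\to\Omega^1_S(\log F_0)\to\bigoplus\cO_{\Theta_j}\to0 .\qedhere
\]
\end{proof}

We choose $v$ so that $\infty$ is not in the support of $\cK_0$. Put $\omega=dv\wedge dx/y$. This form vanishes only over $\infty$, to order $n-2$.

Suppose now that $X$ has a $\mQ$-Gorenstein smoothing, and let $R$ and $X_R$ be as in Section~2. Since $X_R$ is trivial near the singular points, resolving them gives a deformation $V_R$ of $V$ to which all components of $C$ lift. It blows down to a deformation $S_R$ of $S$, because $R\pi_*\cO_V=\cO_S$. The bundle $K_S=f^*\cO(n-2)$ lifts to $S_R$. As we are in characteristic zero and $H^1(\cO_S)=0$, so does $f^*\cO(1)$. Its sections lift because $H^1(S,f^*\cO(1))=0$. Hence $f$ extends to a map $S_R\to\mP^1_R$, with $\omega_{S_R/R}=f^*\cO(n-2)$. We also write $f$ for the induced map on $V_R$.

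\begin{lemma}\label{lem-theta}
There is a section $\theta$ of $\Omega^1_{V_R/R}(\log C)\otimes\omega_{V_R/R}$ whose reduction is $\theta_0=\eta\otimes\omega$, where $\eta$ has residues $\varphi(v)$ and $-\varphi(v)$ along $S_1$ and $S_2$, and $\varphi$ has a simple zero at $0$.
\end{lemma}

\begin{proof}
Let $\cK$ be the kernel of the trace map on $R^1f_*\Omega^1_{S_R/R}$. Since $R^1f_*$ commutes with base change and the trace is split, $\cK\otimes_R\mC=\cK_0$. Let $C'$ be the vertical part of $C$; it has $N-2$ components. Let $\Lambda$ be the quotient of $H^0(\cK)$ by the $R[v]$-submodule generated by the classes of these components.

By Lemma~\ref{lem-K}, the space $\Lambda\otimes_R\mC$ has dimension $10n-N$, and $0$ is a simple eigenvalue of $v$ on it. By Nakayama's lemma and the Cayley--Hamilton theorem, $\Lambda$ is killed by a monic polynomial $\tilde\varphi\in R[v]$ of degree $10n-N$ whose reduction $\varphi$ has a simple zero at $0$. By \eqref{eq-big}, we may regard $\tilde\varphi$ as a section of $\cO(n-2)$.

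The bundle $\cO_{V_R}(S_1-S_2)$ is a pull-back from $S_R$, because this holds on the central fiber. It has degree zero on the fibers, so its class comes from $H^0(\cK)$. Therefore $\tilde\varphi\cdot(c_1(S_1)-c_1(S_2))$ is an $R[v]$-combination of the classes of the components of $C'$. By the residue sequence of $C$ on $V_R$, locally on $\mP^1$ there are sections of $f_*\Omega^1_{V_R/R}(\log C)\otimes\cO(n-2)$ with residues $\tilde\varphi$ and $-\tilde\varphi$ along $S_1$ and $S_2$.

The obstruction to patching them lies in $H^1$ of $f_*\Omega^1_{V_R/R}(\log C')\otimes\cO(n-2)$. This sheaf contains $\Omega^1_{\mP^1_R/R}(n-2)=\cO(n-4)$. The quotient has finite support, again because the Kodaira--Spencer map is not zero. So the obstruction group vanishes. Finally, $f^*\cO(n-2)\subset\omega_{V_R/R}$.
\end{proof}

\begin{proposition}\label{pro-obs}
Under \eqref{eq-big}, the surface $X$ has no $\mQ$-Gorenstein smoothing.
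\end{proposition}

\begin{proof}
Suppose that it has one, and keep the notation above. Let $\iota$ be the fiberwise involution $P\mapsto S_1+S_2-P$. It acts on $V$ and on $X$. It exchanges $S_1$ and $S_2$, sends $\Theta_j$ to $\Theta_{-j}$, and satisfies $\iota^*\omega=-\omega$. We do not assume that it extends to the smoothing. Choose the orbifold coordinates at the two singular points so that they correspond under $\iota$. Then $\rho_2=\rho_1\circ\iota^*$.

The section $dv\otimes\omega=v\frac{dv}v\otimes\omega$ is regular and extends over $R$. It is anti-invariant, and $\rho_1(dv\otimes\omega)\ne0$ by Lemma~\ref{lem-res}. So Proposition~\ref{pro-res} gives $\tau_1=\tau_2\ne0$. Applying the same proposition to the section of Lemma~\ref{lem-theta}, we obtain
\begin{equation}\label{eq-zero}
\rho_1(\eta^-\otimes\omega)=0,\qquad\text{where }\ \eta^-=\tfrac12(\eta-\iota^*\eta).
\end{equation}
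The form $\eta^-$ still has residues $\pm\varphi$ along the two sections.

We make the following observation. Let $\zeta$ be an anti-invariant $1$-form near $F_0$ with logarithmic poles along $F_0+S_1+S_2$. Let $r$ be the value at $v=0$ of its residue along $S_1$. Its residue along $\Theta_j$ is a constant $r_j$, and $r_0=r_{p-1}=0$ because $\iota$ preserves these two components. The residue sequence, restricted to $\Theta_j$, shows that $r_{j-1}-2r_j+r_{j+1}$ equals $0$ for $1\le j<p-2$, and equals $-r$ for $j=p-2$. Hence
\begin{equation}\label{eq-rj}
r_j=-r_{-j}=\frac{j\,r}{p-1}\qquad(0\le j\le p-2).
\end{equation}

For $\zeta=\eta^-$ we have $r=\varphi(0)=0$, so $\eta^-$ has no pole along $F_0$. Its pull-back to each $\Theta_j\cong\mP^1$ is then holomorphic, and hence zero. It follows that $\eta^-/v$ is again logarithmic along $F_0+S_1+S_2$. Now apply \eqref{eq-rj} to $\zeta=\eta^-/v$, for which $r=\varphi'(0)\ne0$. By Lemma~\ref{lem-res}, $\rho_1(\eta^-\otimes\omega)$ is a nonzero multiple of
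\[
r_{p-2}-2r=-\frac p{p-1}\,r\ne0 .
\]
This contradicts \eqref{eq-zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (1) follows from Lemma~\ref{lem-mod} and Proposition~\ref{pro-smooth}, and part (3) is Proposition~\ref{pro-obs}. For (2), take the triple of Proposition~\ref{pro-exist}. The general fiber of the smoothing is the union of two rational balls and the complement of a neighborhood of $C$ in $V$. This complement is simply connected by Proposition~\ref{pro-pi}. The fundamental group of each ball is generated by loops on its boundary \cite{FS}. By van Kampen's theorem, the general fiber is simply connected.
\end{proof}

\end{document}
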